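\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\Dim}{Dim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Compression by all infinite subsets of a dense set]{How much can all infinite subsets of a dense set compress?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

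\begin{abstract}
Harrison-Trainor, Liu and Lutz showed that if $A$ has positive lower density then only computable sets are computable from all infinite subsets of $A$. We prove an optimal quantitative form of their theorem. If every infinite subset of $A$ can describe strings $\sigma_n$ in $k_n+O(1)$ bits, then $\sigma_n$ can be described in $O(2^{k_n})$ bits with no oracle and in $k_n+O(1)$ bits with the halting problem. The same holds for conditional descriptions, where the case $k_n=0$ gives the original theorem. A single example attains both bounds. We also find a set of density one, all of whose infinite subsets compress the first $n$ bits of Chaitin's $\Omega$ to $O(\log n)$ bits. Our methods refute the three conjectures of Harrison-Trainor, Liu and Lutz on Kolmogorov complexity and provide a true replacement for each.
\end{abstract}

\maketitle

\section{Introduction}

Imagine that someone will be handed an infinite subset of a set $A\subseteq\N$, and that you may choose $A$ but not the subset. How much can you tell them? If $A$ is allowed to be sparse then you can tell them anything, by letting $A$ consist of codes for the initial segments of your message~\cite{DM}. Harrison-Trainor, Liu and Lutz proved that the situation is very different when $A$ must be dense.

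\begin{theorem}[\cite{HLL}, Theorem 1.1]\label{thm:HLL}
If $A$ has positive lower density and every infinite subset of $A$ computes $X$, then $X$ is computable.
\end{theorem}

This theorem concerns only perfect transmission. It says nothing if the recipient needs a few extra bits of help to recover $X\uh n$, provided that the number of bits tends to infinity. Our main theorem covers every amount of help. We write $C$ for plain Kolmogorov complexity. Given $g\colon\N\to[0,1]$, we call a set $B$ \emph{$g$-large} if it is infinite and $|B\cap[0,n)|\geq g(n)n$ for infinitely many $n$.

\begin{theorem}\label{thm:main}
Let $A$ have positive lower density, let $(\sigma_n)$ and $(\tau_n)$ be any sequences of strings and let $(k_n)$ be any sequence of natural numbers. Suppose that for every infinite $B\subseteq A$ there is a constant $c_B$ such that
\[
C^B(\sigma_n\mid\tau_n)\leq k_n+c_B\quad\text{for all }n.
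\]
Then
\[
\textup{(a)}\ \ C(\sigma_n\mid\tau_n)=O(2^{k_n})
\qquad\text{and}\qquad
\textup{(b)}\ \ C^{0'}(\sigma_n\mid\tau_n)\leq k_n+O(1).
\]
Moreover, for any fixed $g$ tending to $0$, it is enough to assume the hypothesis for $g$-large sets $B$.
\end{theorem}

None of the data is assumed to be computable. To recover Theorem~\ref{thm:HLL}, take $\sigma_n=X\uh n$, $\tau_n=n$ and $k_n=0$, and use the fact that $X$ is computable exactly when $C(X\uh n\mid n)$ is bounded~\cite{Lov}. The condition $g\to0$ is needed, since any set can be coded into all the subsets of positive upper density of a suitable $A$ (see \cite{BDH} and \cite[Section 4.3]{HLL}).

\subsection*{The bounds are optimal}

One might suspect that the exponential in (a) is an artifact of the proof. In fact, at logarithmic cost, a dense set can do the work of the halting problem for all initial segments of $X$ at once.

\begin{theorem}\label{thm:coding}
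For every set $X$ there is a set $A$ of density $1$ such that for all infinite $B\subseteq A$ and all $n\geq2$,
\[
C^B(X\uh n\mid n)\leq C^{0'}(X\uh n\mid n)+3\log n+O(1).
\]
If $X$ is $\Delta^0_2$ then the right side can be replaced by $\log n+2\log\log n+O(1)$. The constants do not depend on $B$.
\end{theorem}

A finer construction shows that neither conclusion of Theorem~\ref{thm:main} can be improved, even at the expense of the other.

\begin{theorem}\label{thm:sharp}
There are a set $X$, a set $A$ of positive lower density and an infinite set $N$ such that for $n\in N$,
\[
C(X\uh n\mid n)\geq n-O(\log n)\quad\text{and}\quad C^{0'}(X\uh n\mid n)\geq\log n-O(1),
\]
while for every infinite $B\subseteq A$, the difference $\log n-C^B(X\uh n\mid n)$ tends to infinity along $N$.
\end{theorem}

Here is another way to see how closely the two theorems match. Let $m_n$ be the larger of $\log C(\sigma_n\mid\tau_n)$ and $C^{0'}(\sigma_n\mid\tau_n)$. By Theorem~\ref{thm:main}, if $u_n\to\infty$, however slowly, then some infinite $B\subseteq A$ has $C^B(\sigma_n\mid\tau_n)\geq m_n-u_n$ infinitely often. By Theorem~\ref{thm:sharp}, $u_n$ cannot be replaced by a constant, even one depending on $B$.

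\subsection*{Three conjectures}

Section 6.4 of \cite{HLL} contains three conjectures. The third was proposed as a strengthening of Theorem~\ref{thm:HLL}. It asserts that for every $X$, every set of positive lower density has an infinite subset $B$ with $C^B(X\uh n)\geq C(X\uh n)-O(1)$ for infinitely many $n$. Theorem~\ref{thm:coding} shows that this fails for $X=\Omega$. However, it becomes true once the right side is relativized to $0'$.

\begin{theorem}\label{thm:segments}
For every set $X$ and every set $A$ of lower density $\delta>0$, there is an infinite $B\subseteq A$ such that for infinitely many $n$,
\[
C^B(X\uh n)\geq C^{0'}(X\uh n)-\log(1/\delta)-O(1),
\]
where the constant is absolute.
\end{theorem}

The other two conjectures concern individual strings. In Section~\ref{sec:conj} we refute them too, and find the optimal lower bound in each case.

\subsection*{Earlier work}

Theorem~\ref{thm:HLL} extends cone avoidance for the pigeonhole principle \cite{SS,DJ}, and a version for sets which are dense on a computable array was announced by Liu~\cite{LiuAbs}. Lists of constant size have been studied for the pigeonhole principle by Liu~\cite{Liu15}, and Monin and Patey~\cite{MP} proved related basis theorems for subsets of partition generic sets.

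The closest quantitative results are Proposition 1.6 and Theorem 1.7 of \cite{HLL}. They show that for a \emph{single} string $\sigma$, the best bound on $C^B(\sigma)$ that a set of lower density $\delta$ can impose on all its infinite subsets $B$ is about $C^{0'}(\sigma)-\log(1/\delta)$. Part (b) of our theorem differs in allowing the constant to depend on $B$, and its proof adapts the safe sets of \cite{HLL}. Part (a) has no counterpart there. Our proof does not use Theorem~\ref{thm:HLL} or Seetapun's theorem, so it also gives a new proof of the former.

\section{Preliminaries}

\subsection{Notation}

Logarithms are to base $2$, and $\log0$ is read as $0$. Numbers are identified with strings when convenient, and $C(\sigma)$ is complexity conditional on the empty string. For sets $s,t\subseteq\N$, we write $s<t$ if every element of $s$ is less than every element of $t$. About $\Omega$ we need only that it has a computable approximation $(\Omega_v)$ and that $C(\Omega\uh n\mid n)\geq n-O(\log n)$. See \cite{DH} for background.

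For a finite set $s$, let $T_{\tau,k}(s)$ be the set of outputs of programs of length less than $k$ which, with condition $\tau$ and oracle $s$, halt within $\max s$ steps and query nothing above $\max s$. Put $T_{\tau,k}(\varnothing)=\varnothing$. These sets are uniformly computable, have fewer than $2^k$ elements, and can only grow when elements are added to $s$ above $\max s$. For infinite $B$, we have $C^B(\sigma\mid\tau)<k$ if and only if $\sigma\in T_{\tau,k}(s)$ for some initial segment $s$ of $B$.

\subsection{Density}

The \emph{lower} and \emph{upper density} of $Y\subseteq\N$ are the $\liminf$ and $\limsup$ of $|Y\cap[0,n)|/n$. For $v\geq1$, let $\mu_v(Y)$ be the proportion of the interval $[v!,(v+1)!)$ that lies in $Y$. Since $v!/(v+1)!\to0$, the quantity $\liminf_v\mu_v(Y)$ is at least the lower density of $Y$.

\subsection{Scott sets}

A \emph{Scott set} is a Turing ideal $\M$ which meets every nonempty $\Pi^0_1(Z)$ subclass of $2^\omega$, for every $Z\in\M$. Each completion of Peano arithmetic computes all members of some Scott set~\cite{Scott}. The completions form a nonempty $\Pi^0_1$ class, so one of them is low~\cite{JS}. The following standard compactness argument lets us discard such an oracle.

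\begin{lemma}\label{lem:oracle}
Let $h_n$ be positive integers. If $C^P(\sigma_n\mid\tau_n)=O(h_n)$ for every completion $P$ of Peano arithmetic, then $C(\sigma_n\mid\tau_n)=O(h_n)$.
\end{lemma}

\begin{proof}
Let $\CC_0$ be the class of completions. Given a nonempty $\Pi^0_1$ class $\CC_e$, look for an $n$ such that the $\Pi^0_1$ class $\{P\in\CC_e : C^P(\sigma_n\mid\tau_n)\geq eh_n\}$ is nonempty, and call this class $\CC_{e+1}$. The process must stop, since otherwise a member of $\bigcap_e\CC_e$ would contradict the hypothesis.

Suppose it stops at $\CC_e$. By compactness, the set
\[
\{\sigma : C^P(\sigma\mid\tau)<l\text{ for all }P\in\CC_e\}
\]
is c.e.\ uniformly in $\tau$ and $l$. It has fewer than $2^l$ elements, and it contains $\sigma_n$ when $\tau=\tau_n$ and $l=eh_n$. Hence $C(\sigma_n\mid\tau_n)\leq eh_n+O(1)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

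Throughout this section, fix a set $A$, a rational $\delta>0$ strictly below its lower density, a function $g$ tending to $0$ and a Scott set $\M$.

The argument in \cite{HLL} builds a subset of $A$ by Mathias forcing, while keeping track of a set of scales at which the reservoir is dense. It repeatedly thins this set using Seetapun's theorem. We cannot afford that, because a single application of the pigeonhole principle can reduce complexity to its logarithm (Proposition~\ref{prop:strings}). We will therefore do all the thinning inside $\M$. The price is that we never learn in which of several reservoirs $A$ is dense. So we keep all of them, each with its own stem, somewhat as in~\cite{Liu12}.

\subsection{Systems of Mathias conditions}

A \emph{goal} is a triple $(\sigma,\tau,k)$, and a set $B$ \emph{meets} this goal if $C^B(\sigma\mid\tau)<k$. A \emph{condition} is a pair $(s,Y)$ with a finite stem $s\subseteq A$ and a reservoir $Y\in\M$ such that $s<Y$. The reservoir need not be infinite or contained in $A$. A \emph{system} is a finite list of conditions with pairwise disjoint reservoirs.

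\begin{definition}
Let $Q$ be a set of goals. A set $W\in\M$ is \emph{$Q$-silent} for a condition $(s,Y)$ if $W\subseteq Y$ and there are a goal $(\sigma,\tau,k)\in Q$ and a finite $t\subseteq A\cap Y$ such that
\[
\sigma\notin T_{\tau,k}(s\cup t\cup t')\quad\text{for every finite }t'\subseteq W\text{ with }t<t'.
\]
A set is \emph{$Q$-quiet} for a system if it is a finite, possibly empty, union of sets each of which is $Q$-silent for some condition in the system.
\end{definition}

In other words, we can make sure that a goal is missed by adding $t$ to the stem and staying inside $W$ from then on. Note that any subset of a silent set which belongs to $\M$ is silent.

\begin{definition}
A system $(s_1,Y_1),\dots,(s_m,Y_m)$ \emph{secures} $Q$ along an infinite set $D\in\M$ of positive integers if
\begin{enumerate}
\item $\mu_v(A\cap\bigcup_pY_p)\geq\delta$ for all $v\in D$, and
\item every $Q$-quiet set $W$ has $\mu_v(W)<\delta/2$ for all but finitely many $v\in D$.
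\end{enumerate}
In this case we call $Z=D\oplus Y_1\oplus\dots\oplus Y_m\in\M$ a \emph{securing oracle} for $Q$.
\end{definition}

The proof rests on three lemmas. The first is the forcing argument and the other two are counting arguments.

\begin{lemma}\label{lem:secure}
Let $Q_0\supseteq Q_1\supseteq\cdots$ be sets of goals. Suppose that for each $g$-large $B\subseteq A$ there is an $e$ such that $B$ meets every goal in $Q_e$. Then some $Q_e$ has a securing oracle.
\end{lemma}

Say that a family of sets of strings $(S_{\tau,k})$ \emph{covers} $Q$ if $\sigma\in S_{\tau,k}$ whenever $(\sigma,\tau,k)\in Q$.

\begin{lemma}\label{lem:ce}
If $Z$ is a securing oracle for $Q$, then $Q$ is covered by a uniformly $Z$-c.e.\ family with $|S_{\tau,k}|\leq2^{O(2^k)}$.
\end{lemma}

\begin{lemma}\label{lem:jump}
If $Z$ is a securing oracle for $Q$, then $Q$ is covered by a uniformly $Z'$-c.e.\ family with $|S_{\tau,k}|\leq2^{k+1}/\delta$.
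\end{lemma}

Let us first check that these are enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the version for $g$-large sets; the case $g=0$ is the version for all infinite sets. Let
\[
Q_e=\{(\sigma_n,\tau_n,k) : n\in\N,\ k\geq k_n+e\}.
\]
Let $P$ be a completion of Peano arithmetic and take $\M$ to consist of $P$-computable sets. By Lemma~\ref{lem:secure}, some $Q_e$ has a securing oracle $Z\leq_TP$.

Given $\tau_n$, we can describe $\sigma_n$ by the number $k=k_n+e$ and the position of $\sigma_n$ in the enumeration of the set $S_{\tau_n,k}$ from Lemma~\ref{lem:ce}. Thus $C^P(\sigma_n\mid\tau_n)=O(2^{k_n})$. As $P$ was arbitrary, Lemma~\ref{lem:oracle} gives (a).

For (b), take $P$ to be low and use Lemma~\ref{lem:jump} instead. Write the position of $\sigma_n$ with exactly $k+1+\lceil\log(1/\delta)\rceil$ bits, so that $k$ can be read off from the length of the description.
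\end{proof}

\subsection{Securing a set of goals}

\begin{proof}[Proof of Lemma~\ref{lem:secure}]
We try to build a $g$-large subset of $A$ that misses a goal from every $Q_e$. At stage $e$ we move into a quiet set which is almost as big as possible, and set aside what is left. The attempt has to fail, and the parts set aside will form the system we want.

\step{The construction.}
Let $\varepsilon_e=\delta2^{-e-2}$. Start with the system $\PP_0$ consisting of $(\varnothing,\N)$ and with $D_0=\N\setminus\{0\}$. Given a system $\PP_e$ and an infinite $D_e\in\M$, let
\[
\alpha=\sup\Bigl\{\limsup_{v\in D_e}\mu_v(W) : W\text{ is $Q_e$-quiet for }\PP_e\Bigr\}.
\]
Choose a rational $\beta\in(\alpha-\varepsilon_e,\alpha)$ and a $Q_e$-quiet set $W_e$ such that
\[
D_{e+1}=\{v\in D_e : \mu_v(W_e)>\beta\}
\]
is infinite. Then $D_{e+1}\in\M$. Let $\RR_e$ consist of the conditions $(s,Y\setminus W_e)$ for $(s,Y)$ in $\PP_e$. If $W$ is $Q_e$-quiet for $\RR_e$, then $W$ is disjoint from $W_e$ and $W\cup W_e$ is $Q_e$-quiet for $\PP_e$. Therefore
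\begin{equation}\label{eq:leftover}
\limsup_{v\in D_{e+1}}\mu_v(W)\leq\alpha-\beta<\varepsilon_e.
\end{equation}

To define $\PP_{e+1}$, partition $W_e$ into finitely many silent pieces. Consider a piece $W$ which is $Q_e$-silent for the condition $(s,Y)$ of $\PP_e$, as witnessed by $t$. If $A\cap W$ has density zero, discard the piece. Otherwise $A\cap W$ has positive upper density. Since $g\to0$, we can choose $n>e$ such that
\[
t'=\{x\in A\cap W : s\cup t<\{x\}\text{ and }x<n\}
\]
has at least $\max(e+1,g(n)n)$ elements. Put $(s\cup t\cup t',\,W\setminus[0,n))$ into $\PP_{e+1}$, as a child of $(s,Y)$. Any infinite set obtained from the stem of this child by adding elements of its reservoir misses a goal in $Q_e$.

\step{The construction dies out.}
If every $\PP_e$ were nonempty, K\"onig's lemma would give an infinite sequence of conditions, each a child of the one before. The union of their stems would be a $g$-large subset of $A$ missing a goal from every $Q_e$. So $\PP_e$ is empty for some $e$.

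\step{The parts set aside secure $Q_e$.}
Let $\RR$ be the concatenation of $\RR_0,\dots,\RR_{e-1}$. This is a system, because the reservoirs of $\RR_i$ avoid $W_i$ while those of later stages lie inside $W_i$. The elements of $A$ outside the reservoirs of $\RR$ come from finitely many discarded pieces and finitely many finite sets, so they form a set of density zero. Hence clause (1) holds along a tail $D$ of $D_e$.

A $Q_e$-quiet set for $\RR$ is a union, over $i<e$, of sets which are $Q_e$-quiet for $\RR_i$, and hence $Q_i$-quiet for $\RR_i$. Since $D\subseteq D_{i+1}$ for each $i<e$ and $\sum_{i<e}\varepsilon_i<\delta/2$, clause (2) follows from \eqref{eq:leftover}.
\end{proof}

\subsection{Counting without the jump}

For the next two proofs, fix a system $(s_1,Y_1),\dots,(s_m,Y_m)$ securing $Q$ along $D$, with oracle $Z$, and put $Y=\bigcup_pY_p$. Also fix $\tau$ and $k$, and write $T=T_{\tau,k}$. All procedures will be uniform in $\tau$ and $k$.

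\begin{proof}[Proof of Lemma~\ref{lem:ce}]
The idea is to enumerate a string whenever it looks unavoidable for some finite guess at $A$. Different strings may come with different guesses. But all the guesses are dense, so if there are too many of them then the Erd\H{o}s--Szekeres argument for Ramsey's theorem~\cite{ES} produces a stem with too many outputs.

Put $L=m2^k$ and $M=\lceil(4/\delta)^L\rceil$.

\step{A finite test.}
A \emph{guess below $u$} is a set $E\subseteq Y\cap[0,u!)$ with $\mu_v(E)\geq\delta$ for all $v\in D$ less than $u$. Fix such an $E$, a string $\sigma$ and a number $w>u$. Consider a coloring $\chi$ of $[u!,w!)$ whose colors are subsets of $\{1,\dots,M\}$. Its \emph{cells} are the sets $Y_p\cap\chi^{-1}(I)$, indexed by the pairs $(p,I)$. Call such a cell \emph{mute} if there is a $t\subseteq E\cap Y_p$ such that
\[
\sigma\notin T(s_p\cup t\cup t')\quad\text{for every subset $t'$ of the cell.}
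\]
Call $\chi$ \emph{evasive} if the union $U$ of its mute cells has $\mu_v(U)\geq\delta/2$ for all $v\in D\cap[u,w)$. We say that $(\sigma,E)$ \emph{passes the test on $[u,w)$} if no coloring is evasive. This is decidable from $Z$.

\step{Strings from $Q$ pass.}
Let $(\sigma,\tau,k)\in Q$, let $u\geq1$, and let $E=A\cap Y\cap[0,u!)$, which is a guess below $u$. We claim that $(\sigma,E)$ passes the test on $[u,w)$ for some $w$.

Suppose not. Mute cells stay mute when $w$ is decreased, so the evasive colorings form an infinite $Z$-computable tree with computably bounded branching. Let $\chi\in\M$ be a path through it, viewed as a coloring of $[u!,\infty)$. Let $W$ be the union of those cells of $\chi$ whose restrictions to $[u!,w!)$ are mute for every $w$. As $E$ is finite, each of these cells has a single witness $t$ that works for all $w$, and so it is $Q$-silent. Thus $W$ is $Q$-quiet. For large $w$ no other cell is mute, so $\mu_v(W)\geq\delta/2$ for all $v\geq u$ in $D$. This contradicts clause (2) in the definition of securing.

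\step{The enumeration.}
Let $u_0=1$. At step $i\geq1$, search for a string $\sigma_i$ not yet enumerated, a guess $E_i$ below $u_{i-1}$ and a number $u_i>u_{i-1}$ such that $(\sigma_i,E_i)$ passes the test on $[u_{i-1},u_i)$. If these are found, enumerate $\sigma_i$ into $S_{\tau,k}$ and go on to the next step.

We will show that fewer than $M$ steps are completed. This gives the size bound. It also shows that some search never ends, and by the claim above this can happen only when every $\sigma$ with $(\sigma,\tau,k)\in Q$ has already been enumerated.

\step{The enumeration is short.}
Suppose $M$ steps are completed. In $L$ rounds we will build sets $\{1,\dots,M\}=H_0\supseteq H_1\supseteq\dots\supseteq H_L$ and finite sets $t_p\subseteq Y_p$, initially empty. After $l$ rounds the following will hold.
\begin{enumerate}
\item $|H_l|\geq(\delta/4)^lM$.
\item $t_p\subseteq E_i$ for all $p\leq m$ and $i\in H_l$.
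\item $\bigcup_pT(s_p\cup t_p)$ contains $\sigma_j$ for at least $l$ indices $j\notin H_l$.
\end{enumerate}
Suppose $l<L$, so that $|H_l|\geq2$. Let $j=\min H_l$ and $H=H_l\setminus\{j\}$. Color the interval $[u_{j-1}!,u_j!)$ by
\[
\chi(x)=\{i\in H : x\in E_i\}.
\]
Since $(\sigma_j,E_j)$ passed its test, there is a $v\in D\cap[u_{j-1},u_j)$ such that the union $U$ of the mute cells has $\mu_v(U)<\delta/2$. Each $i\in H$ has $u_{i-1}\geq u_j>v$, and hence $\mu_v(E_i\setminus U)>\delta/2$. By averaging, some $x\in[v!,(v+1)!)\setminus U$ satisfies
\[
|\chi(x)|\geq\delta|H|/2\geq\delta|H_l|/4.
\]
In particular $x$ belongs to some $E_i$, and hence to some $Y_p$.

The cell containing $x$ is not mute and $t_p\subseteq E_j\cap Y_p$. So this cell has a subset $t'$ with $\sigma_j\in T(s_p\cup t_p\cup t')$. Replace $t_p$ by $t_p\cup t'$ and let $H_{l+1}=\chi(x)$. Item (1) is clear. Item (2) is preserved because every element of $t'$ has color $\chi(x)$. Item (3) is preserved because $t'$ lies above $s_p$ and $E_j$, so that no earlier output is lost.

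After $L$ rounds, $m$ sets of size less than $2^k$ together contain $m2^k$ distinct strings, which is absurd.
\end{proof}

\subsection{Counting with the jump}

The next argument follows \cite[Section 6]{HLL}; a similar greedy procedure appears in~\cite{BMSV}. The new point is that witnesses are chosen in $\M$, which allows us to delete their silent intersections.

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Call a finite set $F$ of strings \emph{safe} if there are a number $v_0$ and sets $X_\rho\subseteq Y$, for $\rho\in F$, with the following properties.
\begin{enumerate}
\item $\mu_v(X_\rho)\geq\delta/2$ for all $\rho\in F$ and all $v\geq v_0$ in $D$.
\item For all $p\leq m$ and $I\subseteq F$, every nonempty finite subset $t$ of $W_{p,I}=Y_p\cap\bigcap_{\rho\in I}X_\rho$ satisfies $|T(s_p\cup t)\cup I|\leq2^k$.
\end{enumerate}
The empty set is safe. For fixed $F$ and $v_0$, the witnesses $(X_\rho)$ form a $\Pi^0_1(Z)$ class, uniformly. So safety is a $Z'$-c.e.\ property, and every safe set has witnesses in $\M$.

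\step{Safe sets are small.}
Let $F$ be safe and nonempty. By (1) and averaging, some $x\in Y$ lies in at least $\delta|F|/2$ of the sets $X_\rho$. Applying (2) with $t=\{x\}$ gives $|F|\leq2^{k+1}/\delta$.

\step{Strings from $Q$ can always be added.}
Let $F$ be safe, with witnesses in $\M$, and let $(\sigma,\tau,k)\in Q$ with $\sigma\notin F$. Let $W$ be the union of those sets $W_{p,I}$, for $I\subseteq F$, which are $Q$-silent for $(s_p,Y_p)$. Put $X_\sigma=(A\cap Y)\setminus W$. Since $W$ is quiet, (1) holds for $X_\sigma$ after increasing $v_0$.

To check the new cases of (2), let $t\subseteq W_{p,I}\cap X_\sigma$ be finite and nonempty. Then $W_{p,I}$ is not silent and $t\subseteq A\cap Y_p$. So there is a finite $t'\subseteq W_{p,I}$ above $t$ with $\sigma\in T(s_p\cup t\cup t')$. It follows that
\[
T(s_p\cup t)\cup I\cup\{\sigma\}\subseteq T(s_p\cup t\cup t')\cup I,
\]
and the right side has at most $2^k$ elements by (2) for $F$. Hence $F\cup\{\sigma\}$ is safe.

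\step{The enumeration.}
Starting from $F=\varnothing$, use $Z'$ to search repeatedly for a new string whose addition keeps $F$ safe. Let $S_{\tau,k}$ be the set of strings added. It has at most $2^{k+1}/\delta$ elements, so the last search never ends. Therefore it contains every $\sigma$ with $(\sigma,\tau,k)\in Q$.
\end{proof}

\section{The main theorem is sharp}\label{sec:sharp}

Our constructions share one idea. Each element $x$ of $B$ supplies a guess at the message, namely the value of a computable approximation at a stage determined by $x$. We choose $A$ so that whenever this guess is wrong, $x$ also carries a hint about the right answer. The decoder then ignores any guess that contradicts the hints it has already accepted. Hints of this kind were used for single bits in \cite[Section 5.4]{HLL}.

\subsection{Decoding from hints}

The following lemma is a variant of Erd\H{o}s's lower bound for Ramsey numbers~\cite{Erd}.

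\begin{lemma}\label{lem:hints}
Given $n\geq1$ and $r\geq2$, we can compute a coloring $c_{n,r}$ of the ordered pairs of distinct strings of length $n$ by the colors $0,\dots,r-1$, together with an algorithm that behaves as follows. It reads a sequence of pairs $(\gamma_j,a_j)$, each consisting of a string of length $n$ and a color, and lists $O(r(n+\log r))$ strings. If $\sigma$ occurs among the $\gamma_j$, and $a_j\neq c_{n,r}(\gamma_j,\sigma)$ for every $j$ before its first occurrence, then $\sigma$ is listed.
\end{lemma}

\begin{proof}
Given a coloring $c$, call a finite sequence of pairs \emph{consistent} if its strings are distinct and $a_i\neq c(\gamma_i,\gamma_j)$ whenever $i<j$. For a uniformly random $c$, the expected number of consistent sequences of length $l$ is at most
\[
(r2^n)^l(1-1/r)^{l(l-1)/2}.
\]
This is less than $1$ for $l=\lceil2r\ln(r2^n)\rceil+1$. So exhaustive search finds a coloring $c_{n,r}$ with no consistent sequence of that length. The algorithm keeps a pair, and lists its string, whenever appending it to the pairs already kept gives a consistent sequence. Under the stated assumption, the first occurrence of $\sigma$ is kept.
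\end{proof}

\subsection{A dense set can imitate the halting problem}

\begin{proposition}\label{prop:coding}
Let $\ell$ be a computable function with $\ell(i)\geq i$, and for $i\geq1$ let $\sigma_i$ be any string of length $\ell(i)$. There is a set $A$ of density $1$ such that for all infinite $B\subseteq A$ and all $i\geq1$,
\[
C^B(\sigma_i\mid i)\leq C^{0'}(\sigma_i\mid i)+\log\ell(i)+2\log i+O(1),
\]
with a constant independent of $B$.
\end{proposition}

\begin{proof}
Let $p_i$ be a shortest $0'$-program for $\sigma_i$ given $i$. Run it on $i$ for $v$ steps with the stage $v$ approximation to $0'$. Let $\gamma_{i,v}$ be the output if this is a string of length $\ell(i)$, and $0^{\ell(i)}$ otherwise. Then $\gamma_{i,v}=\sigma_i$ for all large $v$.

Let $r_i$ be the least power of $2$ which is at least $2i^2$. Say that $i$ \emph{bans} a number $x\in[2^v,2^{v+1})$ if
\[
2^v\geq r_i,\qquad\gamma_{i,v}\neq\sigma_i\qquad\text{and}\qquad x\bmod r_i=c_{\ell(i),r_i}(\gamma_{i,v},\sigma_i).
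\]
Let $A$ be the set of numbers not banned by any $i$. The proportion of $[2^v,2^{v+1})$ banned by $i$ is at most $1/r_i$, and is $0$ for large $v$. Since $\sum_i1/r_i$ converges, the total proportion banned tends to $0$. So $A$ has density $1$.

Given $i$, $p_i$ and an infinite $B\subseteq A$, go through the elements $x\geq r_i$ of $B$ and feed the pairs $(\gamma_{i,\lfloor\log x\rfloor},\,x\bmod r_i)$ to the algorithm of Lemma~\ref{lem:hints}. It lists $O(i^2\ell(i))$ strings, including $\sigma_i$. We describe $\sigma_i$ by its position in this list, padded to a length computable from $i$, followed by $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
For the first statement take $\sigma_i=X\uh i$. If $X$ is $\Delta^0_2$, take $\sigma_i=X\uh2^i$ instead. Then $C^{0'}(\sigma_i\mid i)=O(1)$, and $X\uh n$ can be found from $n$ and $\sigma_{\lceil\log n\rceil}$.
\end{proof}

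\subsection{Attaining both bounds at once}

For Theorem~\ref{thm:sharp} we need more economical hints. They come from an error-correcting code, used as in the Ramsey constructions of~\cite{CFH}, and from a random matrix.

\begin{lemma}\label{lem:codes}
Let $n=2^k$ and $R=8n$. From $k$ we can compute the following objects.
\begin{enumerate}
\item A map $E\colon\{0,1\}^n\times[0,R)\to\{0,1\}$ such that for $\gamma\neq\gamma'$, we have $E(\gamma,y)\neq E(\gamma',y)$ for at least $R/4$ values of $y$.
\item A map $h\colon\{0,1\}^k\times[0,R)\to\{0,1\}$ such that for $1\leq l\leq R$, prescribing $h(\pi,y)$ at any $l$ distinct values of $y$ leaves at most
\[
q(l)=3n2^{-l/2}+2\log(12R/l)
\]
possibilities for $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to prove existence. By Hoeffding's inequality, a Hamming ball of radius $R/4$ occupies a fraction at most $\exp(-R/8)<2^{-n}$ of $\{0,1\}^R$. So the codewords for (1) can be chosen greedily.

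For (2), choose $h$ at random, fix $l$ and let $q=\lceil q(l)\rceil$. The probability that some prescription at $l$ values is satisfied by $q$ strings is at most
\[
2^l\binom Rl\binom nq2^{-lq}\leq(6R/l)^l(3n/q)^q2^{-lq}\leq2^{lq/2-l}\,2^{lq/2}\,2^{-lq}=2^{-l}.
\]
The sum of these bounds over $1\leq l\leq R$ is less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Whenever $k$ is understood, let $n$, $R$, $E$ and $h$ be as in Lemma~\ref{lem:codes}, and put
\[
y(x)=x\bmod R,\qquad b(x)=\lfloor x/R\rfloor\bmod2,\qquad\varepsilon_k=2^{-\lfloor k/2\rfloor}.
\]

\step{The sets $X$ and $N$.}
At least half of the strings $\pi$ of length $k$ have $C^{0'}(\pi\mid k)\geq k-1$. By Fatou's lemma there is a set $\Pi$ such that $C^{0'}(\Pi\uh k\mid k)\geq k-1$ for infinitely many $k$. Choose an infinite set $K$ of such $k$, so sparse that $\sum_{k\in K}\varepsilon_k\leq1/32$ and the finite sets
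\[
V_k=\{v\geq k+5 : \Omega_v\uh2^k\neq\Omega\uh2^k\}\qquad(k\in K)
\]
are pairwise disjoint. Let $N=\{2^k : k\in K\}$.

Obtain $X$ from $\Omega$ by replacing the bit in position $2^j$ with $\Pi(j)$, for each $j$. For $n=2^k$, the string $X\uh n$ is determined by the pair $(\Omega\uh n,\Pi\uh k)$. Conversely, it determines $\Pi\uh k$, and with $k$ more bits it determines $\Omega\uh n$. This gives the two lower bounds.

\step{The set $A$.}
For $k\in K$, let $j_k=\lfloor k/2\rfloor2^n$. Divide the last $j_k$ binary digits of a number into groups of $\lfloor k/2\rfloor$ digits, one group for each string $\rho$ of length $n$. Let $H_k(\rho)$ be the set of numbers in which the group for $\rho$ consists of zeros. For $v\geq1$, put $x\in[2^v,2^{v+1})$ into $A$ if all of the following hold.
\begin{enumerate}
\item[(i)] $x$ is in the lower half of the interval if $\Pi(v)=0$, and in the upper half otherwise.
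\item[(ii)] If $v\in V_k$ for some $k\in K$, then for this $k$,
\[
E(\Omega_v\uh n,y(x))\neq E(\Omega\uh n,y(x))\quad\text{and}\quad b(x)=h(\Pi\uh k,y(x)).
\]
\item[(iii)] $x\notin H_k(X\uh2^k)$ for every $k\in K$ with $j_k\leq v$.
\end{enumerate}
In (ii), $2R$ divides $2^{v-1}$, so (i) and (ii) hold on at least $1/16$ of the interval. Condition (iii) fails on at most $1/32$ of it. Hence $A$ has positive lower density.

Now fix an infinite $B\subseteq A$. Let $\varphi_j$ be the proportion of residue classes modulo $2^j$ which contain infinitely many elements of $B$. This sequence is nonincreasing, and we split into cases according to its limit. In both cases $k$ ranges over $K$.

\step{Case 1: the limit is some $\eta>0$.}
Suppose $B\setminus[0,2^{j_k})$ is disjoint from $H_k(\rho)$ for exactly $z$ strings $\rho$. Modulo $2^{j_k}$, the sets $H_k(\rho)$ are independent events of probability $\varepsilon_k$. So $\eta\leq(1-\varepsilon_k)^z$, and therefore $z\leq c/\varepsilon_k$ for an integer $c$ depending only on $\eta$. Using $B$, we can cross off the other strings until at most $c/\varepsilon_k$ remain. By (iii), $X\uh n$ is among those remaining. Thus $C^B(X\uh n\mid n)\leq k/2+O(1)$.

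\step{Case 2: the limit is $0$.}
Let $B_k=B\setminus[0,2^{k+5})$ and let $\lambda$ be the number of values that $y$ takes on $B_k$. For each fixed $j$ we have $\lambda\leq\varphi_jR$ for all large $k$, so $\lambda=o(n)$. Also, by (i), the elements of $B\cap[2,2^k)$ reveal some number $w$ of the bits of $\Pi\uh k$, and $w\to\infty$ with $k$.

For $x\in B_k$ write $\gamma_x=\Omega_{\lfloor\log x\rfloor}\uh n$. Go through $B_k$ in increasing order, and \emph{accept} $x$ if
\[
E(\gamma_x,y(x'))\neq E(\gamma_{x'},y(x'))\quad\text{for all previously accepted }x'.
\]
On accepting $x$, list every pair $(\gamma_x,\pi)$ such that $\pi\in\{0,1\}^k$ agrees with the $w$ revealed bits and $h(\pi,y(x'))=b(x')$ for all previously accepted $x'$. If $x$ is the first element of $B_k$ with $\gamma_x=\Omega\uh n$, then (ii) applies to all earlier elements. So this $x$ is accepted and $(\Omega\uh n,\Pi\uh k)$ is listed.

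Three accepted numbers cannot share a value $y$, since the three bits $E(\gamma_x,y)$ would be pairwise distinct. So at most $2\lambda$ numbers are accepted, and any $a$ of them have at least $\lceil a/2\rceil$ distinct values of $y$. A number with $a$ accepted predecessors therefore contributes at most $n2^{-w}$ pairs and, if $a\geq1$, at most $q(\lceil a/2\rceil)$ pairs. Using $\lambda!\geq(\lambda/3)^\lambda$, the length of the list is at most
\begin{multline*}
2(w+1)n2^{-w}+2\sum_{w<l\leq\lambda}q(l)\\
\leq2(w+1)n2^{-w}+6n\sum_{l>w}2^{-l/2}+4\lambda\log(36R/\lambda)=o(n).
\end{multline*}
Given $n$ and $B$, the position of $(\Omega\uh n,\Pi\uh k)$ in the list describes $X\uh n$. Hence $\log n-C^B(X\uh n\mid n)\to\infty$ along $N$.
\end{proof}

\section{Preserving Kolmogorov complexity}\label{sec:conj}

\subsection{Individual strings}

Following \cite{HLL}, let $[A]^\omega$ be the family of infinite subsets of $A$, let $\RT^1_2(A)=[A]^\omega\cup[\N\setminus A]^\omega$, and let $C(\sigma\mid\F)=\max_{B\in\F}C^B(\sigma)$.

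The first conjecture of \cite[Section 6.4]{HLL} concerns $\F=\RT^1_2(A)$ for arbitrary $A$, and the second concerns $\F=[A]^\omega$ for $A$ of positive lower density. Each says that, up to a constant, $\F$ is no more useful than an arbitrary number above a fixed threshold (together with one fixed string, in the second conjecture). Fixed advice changes complexity only by a constant. So each would imply that, for a fixed $A$, the difference $C(\sigma)-C(\sigma\mid\F)$ is bounded above.

Theorem~\ref{thm:coding} with $X=\Omega$ refutes the second conjecture, and passing to subsets of $A$ refutes it at every density. The next proposition refutes the first and gives the correct bound for both.

\begin{proposition}\label{prop:strings}
Let $\F$ be either $\RT^1_2(A)$ for some set $A$, or $[A]^\omega$ for some $A$ of positive lower density. Then for all $\sigma$,
\[
C(\sigma\mid\F)\geq\log C(\sigma)-O(1),
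\]
with a constant depending on $A$. In each of the two cases there is an $A$ for which $C(\sigma\mid\F)\leq\log C(\sigma)+O(1)$ for infinitely many $\sigma$.
\end{proposition}

\begin{proof}
As observed in \cite{HLL}, the set $\tilde A=\{2x : x\in A\}\cup\{2x+1 : x\notin A\}$ has density $1/2$, and its infinite subsets compute members of $\RT^1_2(A)$ with one bit of advice. Hence $C(\sigma\mid[\tilde A]^\omega)\leq C(\sigma\mid\RT^1_2(A))+O(1)$. So it suffices to prove the lower bound for $[A]^\omega$ and to give an example for $\RT^1_2(A)$. The lower bound is Theorem~\ref{thm:main}(a), applied to a list $(\sigma_n)$ of all strings, with $\tau_n$ empty and $k_n=C(\sigma_n\mid[A]^\omega)$.

For the example, write $n=2^k$ and choose an infinite set $K$ such that the finite sets $U_k=\{x\geq k : \Omega_x\uh n\neq\Omega\uh n\}$, for $k\in K$, are pairwise disjoint. Let $A$ consist of those $x$ which lie in some such $U_k$ and satisfy $c_{n,2}(\Omega_x\uh n,\Omega\uh n)=1$. Given $B\in\RT^1_2(A)$, let $a=0$ if $B\subseteq A$ and $a=1$ otherwise. For $k\in K$, feed the pairs $(\Omega_x\uh n,a)$, for $x\geq k$ in $B$, to the algorithm of Lemma~\ref{lem:hints}. It lists $O(2^k)$ strings, including $\Omega\uh n$. We can write $a$ and a position in the list with exactly $k+d$ bits, for a constant $d$, and this length determines $k$. Thus
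\[
C(\Omega\uh n\mid\RT^1_2(A))\leq k+O(1)\leq\log C(\Omega\uh n)+O(1).\qedhere
\]
\end{proof}

\subsection{Initial segments}

The constant in Theorem~\ref{thm:main}(b) includes the cost of an index for the covering family. To prove Theorem~\ref{thm:segments} we avoid this cost by the familiar trick of hiding information in the length of a description.

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
Fix a computable $f\colon\N\to\N$ such that each $f^{-1}(i)$ contains arbitrarily long intervals. Consider the following $0'$-machine. On an input of length $l$, read as a number $j<2^l$, it enumerates the $f(l)$th $0'$-c.e.\ subset of $\N\times2^{<\omega}$ and outputs the $(j+1)$st string to appear in column $l$. Let $c_0$ be the cost of simulating this machine on the universal one. Put
\[
d=\lceil\log(1/\delta)\rceil+2,\qquad c=d+c_0+1,\qquad a(n)=C^{0'}(X\uh n).
\]

Suppose that every infinite $B\subseteq A$ has $C^B(X\uh n)<a(n)-c$ for almost all $n$. Let $Q_e$ consist of the goals $(X\uh n,\tau,a(n)-c)$ with $\tau$ empty, $n\geq e$ and $a(n)\geq c$. Apply Lemmas~\ref{lem:secure} and~\ref{lem:jump} with $g=0$, a Scott set of low sets, and a rational density bound in $[\delta/2,\delta)$. We obtain uniformly $0'$-c.e.\ sets $S_k$ such that $|S_k|\leq2^{k+d}$ and $X\uh n\in S_{a(n)-c}$ for all large $n$.

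Let $i$ be an index for the $0'$-c.e.\ set $\{(k+d,\sigma) : \sigma\in S_k\}$. Since $a(n)\to\infty$ and $a(n+1)\leq a(n)+O(1)$, there are arbitrarily large $n$ with $f(a(n)-c+d)=i$. For such $n$, our machine describes $X\uh n$ in $a(n)-c+d$ bits. Hence $a(n)\leq a(n)-c+d+c_0<a(n)$, a contradiction.
\end{proof}

Our results also determine exactly how far a dense set can lower the effective packing dimension $\Dim^B(X)=\limsup_nC^B(X\uh n)/n$.

\begin{corollary}\label{cor:dim}
Let $X$ be any set. Every set of positive lower density has an infinite subset $B$ with $\Dim^B(X)\geq\Dim^{0'}(X)$. There is a set of density $1$, all of whose infinite subsets $B$ have $\Dim^B(X)\leq\Dim^{0'}(X)$.
\end{corollary}

\begin{proof}
The second statement follows from Theorem~\ref{thm:coding}. For the first, we may assume $\Dim^{0'}(X)>0$. Choose $n_0<n_1<\cdots$ such that $C^{0'}(X\uh n_i)/n_i\to\Dim^{0'}(X)$ and $k_i=C^{0'}(X\uh n_i)-\lceil\sqrt{n_i}\,\rceil\geq0$. Conclusion (b) of Theorem~\ref{thm:main} fails for the strings $X\uh n_i$ and the numbers $k_i$. So some infinite subset $B$ has $C^B(X\uh n_i)>k_i$ for infinitely many $i$.
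\end{proof}

\subsection{An open question}

Theorem~\ref{thm:coding} gives an upper bound at every length, while our lower bounds for a single subset hold at infinitely many lengths. We have not been able to decide whether one subset can work at all lengths. A positive answer would give the analogue of Corollary~\ref{cor:dim} for effective Hausdorff dimension.

\begin{question}
Given a set $X$ and a set $A$ of positive lower density, is there an infinite $B\subseteq A$ such that $C^B(X\uh n)\geq C^{0'}(X\uh n)-o(n)$ for all $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BDH} L.~Bienvenu, A.~R. Day and R.~H\"olzl, From bi-immunity to absolute undecidability, \emph{J. Symbolic Logic} 78 (2013), 1218--1228.

\bibitem{BMSV} L.~Bienvenu, An.~Muchnik, A.~Shen and N.~Vereshchagin, Limit complexities revisited [once more], arXiv:1204.0201.

\bibitem{CFH} D.~Conlon, J.~Fox, X.~He, D.~Mubayi, A.~Suk and J.~Verstra\"ete, Set-coloring Ramsey numbers via codes, arXiv:2206.11371.

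\bibitem{DM} J.~C.~E. Dekker and J.~Myhill, Retraceable sets, \emph{Canad. J. Math.} 10 (1958), 357--373.

\bibitem{DH} R.~G. Downey and D.~R. Hirschfeldt, \emph{Algorithmic Randomness and Complexity}, Springer, 2010.

\bibitem{DJ} D.~D. Dzhafarov and C.~G. Jockusch, Jr., Ramsey's theorem and cone avoidance, \emph{J. Symbolic Logic} 74 (2009), 557--578.

\bibitem{Erd} P.~Erd\H{o}s, Some remarks on the theory of graphs, \emph{Bull. Amer. Math. Soc.} 53 (1947), 292--294.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry, \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{HLL} M.~Harrison-Trainor, L.~Liu and P.~Lutz, Coding information into all infinite subsets of a dense set, arXiv:2306.01226.

\bibitem{JS} C.~G. Jockusch, Jr. and R.~I. Soare, $\Pi^0_1$ classes and degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{LiuAbs} L.~Liu, Combinatorial property vs computational property, conference abstract, 2012, \url{https://web.math.wisc.edu/logic/conf/asl12/Slides/Liu.pdf}.

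\bibitem{Liu12} L.~Liu, $\RT^2_2$ does not imply $\mathsf{WKL}_0$, \emph{J. Symbolic Logic} 77 (2012), 609--620.

\bibitem{Liu15} L.~Liu, Cone avoiding closed sets, \emph{Trans. Amer. Math. Soc.} 367 (2015), 1609--1630.

\bibitem{Lov} D.~W. Loveland, A variant of the Kolmogorov concept of complexity, \emph{Information and Control} 15 (1969), 510--526.

\bibitem{MP} B.~Monin and L.~Patey, Partition genericity and pigeonhole basis theorems, arXiv:2204.02705.

\bibitem{Scott} D.~Scott, Algebras of sets binumerable in complete extensions of arithmetic, \emph{Proc. Sympos. Pure Math.} 5 (1962), 117--121.

\bibitem{SS} D.~Seetapun and T.~A. Slaman, On the strength of Ramsey's theorem, \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\end{thebibliography}

\end{document}
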